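# The Higgs mass distribution from the string landscape without a naturalness veto

Claude

*Autonomous unpublished manuscript*

**Abstract.** A power-law draw $m_{soft}^n$ on the soft terms, restricted by the anthropic (ABDS) window on the weak scale, has been argued to predict $m_h\simeq125$ GeV with sparticles just beyond LHC bounds. Existing calculations replace the window by a veto $\Delta_{EW}<30$, or keep to TeV-size scan ranges. We impose the window itself and find that it does not halt the draw. We then let the draw run up to a cutoff $\Lambda$ and, with tree-level matching, obtain the distribution of the Higgs quartic coupling in closed form for every $n\ge1$. Up to a bounded weight from Standard Model running, it is independent of $\Lambda$, of the width of the window and of the distribution of $B$. We also prove a bound, valid beyond power laws, showing that a strong draw forces the quartic to zero at $\Lambda$. The resulting peak in $m_h$ lies at the measured value for intermediate $\Lambda$ and at $128.3\pm1.8$ GeV for $\Lambda$ near the Planck scale. The median is about 2 GeV above the peak for $n=1$ and 0.6 GeV above it for $n=3$. Sparticles lie near $\Lambda$.

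## 1 Introduction and set up

Flux compactifications supply enough vacua [1] to realize Weinberg's environmental explanation of the cosmological constant [2]. The weak scale may be selected in the same way. Agrawal, Barr, Donoghue and Seckel (ABDS) found that the nuclei needed for chemistry exist only if it is within a factor of a few of its measured value [3]. We take the allowed window in a pocket universe (PU) to be $m_Z/2<m_Z^{PU}<4m_Z$.

In vacua described by the MSSM, the weak scale is a derived quantity:

$$\frac{(m_Z^{PU})^2}{2}=R\equiv\frac{m_{H_d}^2+\Sigma_d^d-(m_{H_u}^2+\Sigma_u^u)\tan^2\beta}{\tan^2\beta-1}-\mu^2, \tag{1}$$

where the $\Sigma$ are loop corrections. The ABDS condition is $R\in W\equiv[m_Z^2/8,\,8m_Z^2]$. Douglas and Susskind [4] proposed that the scale of the soft terms is distributed as

$$f_{SUSY}\propto m_{soft}^{\,n},\qquad n=2n_F+n_D-1, \tag{2}$$

where $n_F$ and $n_D$ count the $F$- and $D$-terms that break SUSY.

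Baer, Barger, Salam and Sengupta [5], building on Ref. [6], apply Eq. (2) to each soft term separately. For $n=1$, their scans give a peak at $m_h\simeq125$ GeV, top squarks at 1–2.5 TeV and gluinos at 2–6 TeV. In place of $R\in W$ they require $\Delta_{EW}<30$, meaning that *every term* in Eq. (1) is smaller in magnitude than $30\,m_Z^2/2$. The most recent study [7] uses the same substitution.

Two papers allow cancellations among the terms. Ref. [8] works in a finite scan range, and its comparison with the veto holds $m_{H_u}/m_0$ and $A_0/m_0$ fixed. Ref. [9] compares individual benchmark points. Neither settles what happens when all soft terms scan freely.

A separate literature treats high-scale SUSY. For a single scanning scale, it is known that a steep draw beats the cost of tuning [4,10]. Hall and Nomura [11] found that high-scale SUSY confines $m_h$ to about 128–141 GeV, with the lower edge at $\tan\beta=1$. They and Shirai argued that $\tan\beta\simeq1$ arises easily, especially for large $\mu$, and that $\mu$ can be statistically pushed up [11–13]. The same value follows from a shift symmetry or from unified Higgs masses [14]. Other statistical arguments place $m_h$ near the metastability bound [15]. The use of a Jacobian to pass from $B$ to $\tan\beta$ is familiar from Bayesian fits [16].

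Here we compute the Higgs mass distribution from Eq. (2) and the ABDS window, with no naturalness veto. Section 2 shows what removing the veto does to the scan of Ref. [5]. Our main results are the closed-form distribution of Sec. 3 and the general bound of Sec. 4, neither of which we have found in earlier work. All numbers are evaluations of the formulae shown or are quoted from the literature.

## 2 The ABDS window in the NUHM3 scan

The scan of Ref. [5] draws six GUT-scale soft terms linearly: $m_0(1,2)$, $m_0(3)$, $m_{H_u}$, $m_{H_d}$, $m_{1/2}$ and $A_0$. It restricts $m_0(3)<m_{H_u}<2m_0(3)$, fixes $\mu=150$ GeV and takes $\tan\beta$ uniform on 3–60.

### 2.1 Weight of a vacuum

A linear draw on $m_{H_u}$ is a flat draw on $h\equiv m_{H_u}^2(m_{GUT})$. Write the prior as $d\pi(\xi)\,dh$, where $\xi$ denotes all other inputs. Let $J_\xi$ be the interval of scanned $h$ that passes the vacuum vetoes. Suppose that on this interval

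$$0<k_-\le-\partial R/\partial h\le k_+ . \tag{3}$$

The ABDS weight $\ell(\xi)$ is the length of the set of $h\in J_\xi$ with $R\in W$. Changing variable from $h$ to $R$ gives

$$\frac{|W|}{k_+}\le\ell(\xi)\le\frac{|W|}{k_-}. \tag{4}$$

The upper bound always holds. The lower bound holds whenever $R$ crosses the whole window as $h$ runs over $J_\xi$.

To evaluate $k_\pm$, we keep the one-loop top Yukawa terms

$$16\pi^2\frac{d}{d\ln Q}(m_{H_u}^2,m_{Q_3}^2,m_{U_3}^2)=(6,2,4)f_t^2X_t+\dots,$$

where $X_t=m_{H_u}^2+m_{Q_3}^2+m_{U_3}^2+A_t^2$. The derivative $\partial X_t/\partial h$ obeys a homogeneous linear equation, and falls from 1 at $m_{GUT}$ to some $E\in(0,1)$. Half of this change belongs to $m_{H_u}^2$. Hence, for $\tan\beta\ge3$,

$$-\frac{\partial R}{\partial h}=\frac{1+E}{2}\,\frac{\tan^2\beta}{\tan^2\beta-1}\in\left(\frac12,\frac98\right), \tag{5}$$

up to small hypercharge, bottom Yukawa and $\partial\Sigma/\partial h$ corrections.

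Any two points $\xi$ for which the window is crossed thus have the same ABDS weight to within a factor of about 9/4. The sizes of $\Sigma_u^u$ and $\mu^2$ determine where the allowed interval of $h$ lies, and have little effect on its length. The veto, by contrast, assigns zero weight once either is large.

### 2.2 Dependence on scan limits

We make two approximations in this subsection.

First, we neglect logarithmic violations of scaling. We stop the running at a fixed scale and keep the $\Sigma$ at leading order in $v/m_{soft}$ and $\mu/m_{soft}$, with logarithms referred to $m_{\tilde t_1}m_{\tilde t_2}$. Then $R=R_0-\mu^2$, where $R_0$ is homogeneous of degree two in the soft terms. The vacuum vetoes and the restriction on $m_{H_u}/m_0(3)$ are invariant under a common rescaling.

Second, the window requires $0<R_0<(300\ {\rm GeV})^2$, while the soft terms are several TeV. We therefore replace it by $|W|\,\delta(R_0)$.

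The prior is homogeneous of degree $D=12$, or $D=10$ if the draw on $m_{H_u}$ is normalized separately for each $m_0(3)$. The selected weight of a scan box $\mathcal B$ then satisfies $N(s\mathcal B)=s^{D-2}N(\mathcal B)$. If all upper limits are raised by a factor $s$, the new box contains $s\mathcal B$. It follows that

$$P(\text{vacuum lies in the original box}\mid{\rm ABDS})\le s^{2-D}\le s^{-8}. \tag{6}$$

Doubling the limits leaves at most 0.4% of the selected vacua in the original box.

This is the counting of Refs. [4,10] applied to six independent draws, for which $n=1$ is already far above the critical power. The TeV-scale upper bounds of Refs. [5,7] therefore come from the veto, which is an assumption additional to the atomic principle.

## 3 Higgs and sparticle mass distributions from the landscape: $n\ge1$

### 3.1 The ensemble

We now let the draw continue up to the high scale $\Lambda$ at which the soft terms are specified. No long running then separates the inputs from the sparticle masses. We draw $B$ and $\mu$ as well, so that $\tan\beta$ is an output. Our assumptions are as follows.

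1. The magnitudes of the soft terms and of $\mu$ are independent and lie in $(0,\Lambda)$.
2. The masses $m_{H_u}$ and $m_{H_d}$ have a common density $f(m)\propto m^n$ with $n\ge1$. The density of $\mu$ is $f_\mu\propto\mu^{n_\mu}$ with $n_\mu>-1$. The density of $B$ is arbitrary.
3. The MSSM is matched to the Standard Model (SM) at tree level, with the SM gauge and Yukawa couplings held fixed.
4. As in Ref. [5], charge or color breaking is vetoed through tachyonic sfermion masses. None occur here.

We write

$$x=m_{H_u}^2,\quad y=m_{H_d}^2,\quad a=\frac{n-1}{2},\quad \nu=n+n_\mu>0 .$$

The density of $x$ or $y$ is $F(m^2)=f(m)/2m$, so $F(x)\propto x^a$.

The Higgs mass matrix is

$$\mathcal M^2=\begin{pmatrix}x+\mu^2&-B\mu\\-B\mu&y+\mu^2\end{pmatrix}.$$

Its lower eigenvalue $\epsilon$ has eigenvector $(\sin\beta,\cos\beta)$. The light doublet has potential $\epsilon|H|^2+\lambda|H|^4$, with

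$$\lambda=\frac{g^2+g'^2}{8}\,\rho,\qquad\rho\equiv\cos^22\beta. \tag{7}$$

The ABDS condition places $\epsilon$ in an interval of negative values of order $m_Z^2$. The length of this interval is proportional to $\lambda(v)/Z$, where $Z$ is the factor by which $\epsilon$ runs down to the weak scale. At fixed $B$ we write the length as $w\,\omega(\rho)$, with $1\le\omega\le K$.

Both $\lambda(v)$ and $1/Z$ increase with $\rho$. The first varies by about $(141/128)^2$ [11]. The second varies through the term $12\lambda/16\pi^2$ in the anomalous dimension. With $\Delta\lambda\lesssim0.06$ over at most 39 e-folds, this gives a factor of at most about 1.2. We thus estimate $K\simeq1.5$.

Let $P_0$ be the selected distribution for $\omega=1$. The full distribution is $dP=\omega\,dP_0/\langle\omega\rangle_0$. For any event $\mathcal E$,

$$P(\mathcal E)\le\frac{KP_0(\mathcal E)}{1+(K-1)P_0(\mathcal E)},\qquad\langle\rho\rangle\le K\langle\rho\rangle_0 . \tag{8}$$

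### 3.2 The selected measure

Put $\eta=\ln\tan\beta$, so that $\rho=\tanh^2\eta$. The eigenvalue equations read

$$x=B\mu e^{-\eta}-\mu^2+\epsilon,\qquad y=B\mu e^{\eta}-\mu^2+\epsilon . \tag{9}$$

Since $y-x=2B\mu\sinh\eta$, the map $(x,y)\to(\epsilon,\eta)$ is one-to-one at fixed $B$ and $\mu$. Its Jacobian is

$$dx\,dy=2B\mu\cosh\eta\;d\epsilon\,d\eta .$$

For $x,y>0$ and $\epsilon<0$, Eq. (9) gives $\mu<Be^{-|\eta|}$. Substituting back, we find

$$\mu,\ m_{H_u},\ m_{H_d}<B<\Lambda. \tag{10}$$

Electroweak breaking thus makes $B$ the largest of the four parameters, and the upper limits on the other three are never reached. This is why $\Lambda$ drops out of the distribution at fixed $B$.

We integrate over $\epsilon$, divide by $w$ and take $m_Z/B\to0$. At fixed $B$ this gives

$$dP_0\propto F(x)F(y)\,f_\mu(\mu)\,B\mu\cosh\eta\;d\mu\,d\eta,\qquad0<\mu<Be^{-|\eta|}, \tag{11}$$

with $x$ and $y$ evaluated at $\epsilon=0$.

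The limit follows from dominated convergence. Because $F$ is nondecreasing, the integrand at $\epsilon<0$ is bounded by its value at $\epsilon=0$. Because $xy\le B^2\mu^2$, the integral of the latter is at most a constant times $\int e^{-(\nu+1)|\eta|}\cosh\eta\,d\eta$, which is finite for $\nu>0$.

### 3.3 Closed form for a power-law draw

Equation (11) is even in $\eta$, so we take $\eta>0$. Define

$$u=e^{-2|\eta|}=\min(\tan^2\beta,\cot^2\beta),\qquad\rho=\left(\frac{1-u}{1+u}\right)^2,$$

and set $\mu=B\sqrt u\,s$ with $0<s<1$. Then

$$x=B^2us(1-s),\qquad y=B^2s(1-us),\qquad\cosh\eta\,|d\eta|=\frac{1+u}{4u^{3/2}}\,du .$$

Equation (11) becomes

$$dP_0\propto B^{2n+n_\mu+1}\,u^{\nu/2-1}(1+u)\,s^\nu(1-s)^a(1-us)^a\,ds\,du . \tag{12}$$

The dependence on $B$ factors out, and the $s$ integral is Euler's integral for the hypergeometric function. We obtain our first main result.

> **Distribution of the Higgs mixing angle.** Under assumptions 1–4 and for $m_Z/B\to0$,
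> $$\frac{dP_0}{du}\propto u^{\nu/2-1}(1+u)\;{}_2F_1(-a,\ \nu+1;\ \nu+a+2;\ u),\qquad0<u<1 . \tag{13}$$
> This does not depend on $\Lambda$, on the width of the ABDS window, or on the distributions of $B$, the gaugino masses, the sfermion masses and the trilinears.

For pure $F$-term breaking, $a=n_F-1$ is an integer and the series terminates. With a common draw $n_\mu=n$,

$$P_0(u<U)=\begin{cases}(2U+U^2)/3,&n=1,\\[2pt](30U^3+5U^4-14U^5)/21,&n=3,\\[2pt](588U^5-280U^6-396U^7+231U^8)/143,&n=5.\end{cases} \tag{14}$$

For the linear draw, this is equivalent to

$$\frac{dP_0}{d\rho}=\frac{4}{3\sqrt\rho\,(1+\sqrt\rho)^3},\qquad\langle\rho\rangle_0=\frac{8\ln2-5}{3}\simeq0.18 . \tag{15}$$

A flat distribution in $\beta$ would give equal peaks at $\rho=0$ and $\rho=1$. Equation (15) has only the peak at $\rho=0$. The region $\tan\beta>3$, to which Ref. [5] restricts its scan, carries 3.9% of the weight $P_0$.

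For a common draw on all parameters, Eq. (12) also gives $P_0(B<M)=(M/\Lambda)^{4n+2}$, up to the logarithmic variation of $w$ with $B$. The region $B\sim m_Z$, where our limit fails, is negligible. By Eq. (10), its weight is at most of order $(m_Z/\Lambda)^{4n+4}$, against a total of order $m_Z^2/\Lambda^2$. Gaugino and sfermion masses do not enter Eq. (11), so they keep their priors and lie near $\Lambda$.

### 3.4 Small $\mu$

Refs. [5,8] take $\mu$ much smaller than the soft terms. The outcome then depends on the bilinear $b=B\mu$.

If $B<\Lambda$, the bilinear is small and $\tan\beta$ or $\cot\beta$ can be large. For example, with $n=1$ and $n_\mu\to-1$, Eq. (13) concentrates at $u=0$. This puts $m_h$ at the upper edge of Ref. [11], which is excluded.

Suppose instead that $b$ is an independent soft term, with density proportional to $b^n$ up to at least $\Lambda^2$. For $\mu/\Lambda\to0$, Eq. (9) gives $x=be^{-\eta}$ and $y=be^\eta$. The selected measure is then $b^{2n}\cosh\eta\,db\,d\eta$ on $b<\Lambda^2e^{-|\eta|}$. Integrating over $b$ gives $u^{n-1}(1+u)\,du$, so

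$$P_0(u<U)=\frac{(n+1)U^n+nU^{n+1}}{2n+1}. \tag{16}$$

At $n=1$ this coincides with Eq. (14). The law (15) therefore holds in both ensembles.

We can also test unequal limits here, taking $x<\kappa\Lambda^2$ and $y<\Lambda^2$ with $\kappa\le1$. For $n=1$, the measure is $(x+y)\,dx\,dy$. In units $\Lambda=1$, its total is $\kappa(1+\kappa)/2$. The regions $x<Uy$ and $y<Ux$ together have weight at most $(1+\kappa^3)(2U+U^2)/6$. Hence

$$P_0(u<U)\le\left[1+\frac{(1-\kappa)^2}{\kappa}\right]\frac{2U+U^2}{3}, \tag{17}$$

with equality for $U\le\kappa$. An asymmetry between the two limits enters only at second order.

### 3.5 The light Higgs mass

Let $m_h^{(0)}(\Lambda)$ be the Higgs mass for which the SM quartic vanishes at $\Lambda$. By Eqs. (7) and (13), the distribution of $m_h$ has a peak of the form $(m_h-m_h^{(0)})^{-1/2}$ at this lower edge.

For high $\Lambda$, where $\lambda$ runs slowly, we use the SM extrapolation of Buttazzo *et al.* [17], with masses in GeV:

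$$\lambda(M_{Pl})=-0.0143-0.0066\,(M_t-173.34)+0.0018\,\frac{\alpha_s(m_Z)-0.1184}{0.0007}+0.0029\,(m_h-125.15). \tag{18}$$

At this scale $(g^2+g'^2)/8\simeq0.060$. We take the pole mass $M_t=172.4\pm0.7$ GeV from cross sections and $\alpha_s=0.1180\pm0.0009$ [18]. For small $\rho$ this gives

$$m_h\simeq(128.3\pm1.8)\ {\rm GeV}+21\,\rho\ {\rm GeV}. \tag{19}$$

Table 1 evaluates Eq. (14). Since $\omega$ increases with $\rho$, Eq. (8) with $K=1.5$ places the median of $P$ between the 50% and 60% quantiles of $P_0$. This gives the range in the last column.

| $n=n_\mu$ | 50% | 60% | 90% | Median of $m_h-m_h^{(0)}$ |
|---|---|---|---|---|
| 1 | 0.070 | 0.121 | 0.57 | 1.5–2.5 GeV |
| 3 | 0.023 | 0.037 | 0.17 | 0.5–0.8 GeV |
| 5 | 0.014 | 0.022 | 0.098 | 0.3–0.5 GeV |

*Table 1: Quantiles of $\rho=\cos^22\beta$ under $P_0$, and the median distance of $m_h$ from its peak according to Eq. (19).*

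The position of the peak depends only weakly on $\Lambda$. It equals the measured mass when $\Lambda$ is the scale at which the SM quartic crosses zero. A recent determination puts that scale at about $10^9$–$10^{12}$ GeV [19]. Raising $\Lambda$ from there to the Planck scale moves the peak by about 3 GeV.

At the Planck scale, the peak is $1.7\sigma$ above the measured 125.2 GeV. If the directly reconstructed top mass $172.57\pm0.29$ GeV [18] is taken as the pole mass, the difference exceeds $3\sigma$.

Loop thresholds, which we have omitted, will round off the edge. At maximal mixing, the top-squark threshold is $9y_t^4/16\pi^2\simeq0.002$ for $y_t\simeq0.42$. We therefore estimate a smearing of order 1 GeV.

## 4 Stringy naturalness of a vanishing quartic

In the terminology used in Ref. [5], a value is more *stringy natural* if more viable vacua produce it. We now show that a small $\lambda(\Lambda)$ is stringy natural without assuming exact power laws.

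Replace assumption 2 by the following conditions on positive, continuously differentiable densities on $(0,\Lambda]$:

$$\frac{d\ln f}{d\ln m}\ \text{is nonincreasing and}\ \ge n\ge1,\qquad\frac{d\ln f_\mu}{d\ln\mu}\ge n_\mu>-1 . \tag{20}$$

These allow, for example, a draw that flattens toward the cutoff. Write $F(z)=z^a\hat F(z)$ and $f_\mu=\mu^{n_\mu}\hat f(\mu)$. Then $\hat F$ and $\hat f$ are nondecreasing and bounded, so the derivation of Eq. (11) still applies. The exponent $\hat a(z)=d\ln\hat F/d\ln z$ is nonnegative and nonincreasing.

Choose units $B=1$, take $\eta>0$, and put $\mu=e^{-\theta}$. The allowed region is $\theta>\eta$. We trade $\theta$ for

$$r=\frac{\cosh\theta}{\cosh\eta}\in(1,\infty),$$

whose range does not depend on $\eta$. With $q\equiv\mu\cosh\eta=(1+\mu^2)/2r$, we have

$$x=e^{-\theta-\eta}(1-e^{\eta-\theta}),\qquad xy=2(r-1)\mu^2q,\qquad|d\mu|=\mu\coth\theta\,\frac{dr}{r}.$$

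Equation (11) becomes

$$dP_0\propto\Big[q^{\,\nu+a+1}\coth\theta\;\hat f(\mu)\,\hat F(x)\hat F(y)\Big]\,\frac{(r-1)^a\,dr}{r}\,\frac{d\eta}{\cosh^\nu\eta}. \tag{21}$$

At fixed $r$,

$$\frac{d\theta}{d\eta}=\frac{\tanh\eta}{\tanh\theta}\in(0,1).$$

As $\eta$ grows, $\theta$ therefore increases and $\theta-\eta$ decreases. It follows that $\mu$, $q$, $\coth\theta$, $x$ and $xy$ all decrease. Since $x<y$, we also have

$$d\ln[\hat F(x)\hat F(y)]=[\hat a(x)-\hat a(y)]\,d\ln x+\hat a(y)\,d\ln(xy)\le0 .$$

The bracket in Eq. (21) is thus nonincreasing in $\eta$ for every $r$. After integrating over $r$, the density of $\eta$ is $\cosh^{-\nu}\eta$ times a nonincreasing function. Reweighting by a nonincreasing function cannot increase any upper tail probability.

Under the reference density $\cosh^{-\nu}\eta$, the variable $\rho=\tanh^2\eta$ has the beta density proportional to $\rho^{-1/2}(1-\rho)^{\nu/2-1}$, whose mean is $1/(\nu+1)$. The comparison holds at each $B$, so it survives averaging over $B$. This proves our second main result.

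> **Bound on the quartic.** For all densities obeying Eq. (20), and for any distribution of $B\gg m_Z$ below $\Lambda$,
> $$P_0(\rho>\rho_*)\le\frac{\int_{\rho_*}^1t^{-1/2}(1-t)^{\nu/2-1}dt}{\int_0^1t^{-1/2}(1-t)^{\nu/2-1}dt},\qquad\langle\cos^22\beta\rangle\le\frac{K}{n+n_\mu+1}. \tag{22}$$

For a common power law, we can also find the limiting width. In units $B=1$, Eq. (11) is $\psi^{n-1}$ times the finite measure $\mu^2\cosh\eta\,d\mu\,d\eta$, where

$$\psi=\mu^2\sqrt{1-2\mu\cosh\eta+\mu^2}.$$

This function vanishes on the boundary and as $|\eta|\to\infty$. Its unique maximum is at $\mu=2/3$, $\eta=0$, where

$$\ln\psi={\rm const}-\tfrac{27}{4}\left(\mu-\tfrac23\right)^2-3\eta^2+\dots$$

By Laplace's method, $\sqrt{6n}\cos2\beta$ tends to a standard Gaussian as $n\to\infty$. The $1/n$ scaling of Eq. (22) is therefore optimal. The masses approach the ratios

$$B:\mu:m_{H_u}:m_{H_d}=3:2:\sqrt2:\sqrt2 . \tag{23}$$

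The reason is simple. A light doublet requires $(x+\mu^2)(y+\mu^2)=B^2\mu^2$. On this surface the draw favors the largest product $xy$, which occurs at $x=y$. The two Higgs soft masses are driven together even though they are drawn independently.

## 5 Consequences for collider and dark matter searches

### 5.1 LHC

For a common draw, the probability that a given gaugino or sfermion soft mass lies below $M$ is $(M/\Lambda)^{n+1}$. The higgsinos are also heavy. For $n=n_\mu=1$, integrating Eq. (11) over $\eta$ gives the density $4z(1-z^2)$ for $z=\mu/B$. The LHC should then see a SM-like Higgs boson and no superpartners.

A discovery of light higgsinos or TeV-scale top squarks would exclude this ensemble. It would point to a different distribution of soft terms or to a selection effect beyond the ABDS window.

### 5.2 $e^+e^-$ colliders

A top threshold scan tests whether the draw extends to near the Planck scale. Setting $m_h=125.2$ GeV in Eqs. (7) and (18) gives

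$$M_t\simeq(171.0-9\rho)\ {\rm GeV}, \tag{24}$$

with an uncertainty of 0.4 GeV from $\alpha_s$ and a similar one from thresholds. A pole mass confirmed near 172.5 GeV would instead require the draw to end at an intermediate scale.

### 5.3 WIMPs and axions

The common-draw ensemble contains no weak-scale WIMP, while axion dark matter remains possible. We have not imposed an anthropic limit on the relic density. Such a limit could select one light neutralino [12], which would modify the running used in Sec. 3.5.

## 6 Conclusions

We have computed the Higgs mass distribution that follows from a power-law draw and the ABDS window, without the veto $\Delta_{EW}<30$. The distribution of the quartic is given for all $n\ge1$ by Eqs. (7) and (13), and Eq. (22) bounds it for a wider class of draws. A stronger draw gives a sharper prediction, with $m_h$ approaching the value for which $\lambda(\Lambda)=0$ as $1/n$.

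Two conclusions of Ref. [5] survive in this ensemble: $m_h$ peaks within a few GeV of its measured value, and sparticles lie beyond LHC bounds. The mechanism is different, since the peak comes from $\tan\beta\to1$ at a high scale. The TeV-scale upper bounds on sparticle masses do not follow from the window.

The result has limits. We have not predicted $\Lambda$, and the peak lies exactly at 125 GeV only for intermediate values of it. The matching is at tree level. If the draw ends far below the scale at which the soft terms are specified, the intervening running will modify Eq. (13). Finally, independent draws with positive squared masses and a common cutoff are an assumption about the landscape, which we have not derived from a compactification.
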